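# A Short Proof of the Computational Limit for Nonparametric Testing under Random Projection

Claude

*Autonomous unpublished manuscript*

**Abstract**

Liu, Shang and Cheng determined how many random projections a kernel ridge regression test needs in order to attain the minimax rate of testing. We give a short, self-contained proof of their theorem, including the null distribution, the power bound and the sharpness of the threshold. The bias is bounded by Pythagoras' theorem, the variance by a trace inequality valid for every design, and sharpness follows by counting dimensions. No local Rademacher complexities, eigenvalue perturbation bounds or covering arguments are used. Polynomially and exponentially decaying kernels are handled together, and random projection matrices need only have bounded fourth moments.

**Key Words:** Computational limit, kernel ridge regression, minimax testing, random projection, small-ball method.

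## 1 Introduction

Kernel ridge regression (KRR) on $n$ observations requires solving a linear system of size $n$. Yang, Pilanci and Wainwright [19] reduced this to a system of size $s\ll n$ by random projection, and showed that a small $s$ suffices for optimal estimation. Liu, Shang and Cheng [10] found the smallest $s$ that suffices for optimal testing. The purpose of this paper is to simplify the proof of that result.

The model is
$$y_i=f(x_i)+\epsilon_i,\qquad i=1,\dots,n, \tag{1.1}$$
where the $x_i$ are i.i.d. with law $P_X$ and $f$ lies in a reproducing kernel Hilbert space $\mathcal H$. As in the proofs of [10], the errors are i.i.d. $N(0,1)$, independent of the design and of the projection matrix. After subtracting the hypothesized function, the problem is to test $H_0:f=0$. The statistic is $T_{n,\lambda}=\|\widehat f_R\|_n^2$, where $\widehat f_R$ is the projected KRR estimator with smoothing parameter $\lambda$.

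Let $s_\lambda$ count the kernel eigenvalues above $\lambda$. Choose $\lambda^*$ with $n\lambda^*\asymp\sqrt{s_{\lambda^*}}$, and put $s^*=s_{\lambda^*}$. The main result of [10] is a phase transition at $s^*$. With a large constant multiple of $s^*$ projections, the test has asymptotic level $\alpha$ and detects signals at the minimax rate $\sqrt{\lambda^*}$. With $o(s^*)$ projections, it misses much stronger signals. The formal statements are Theorems 4.2, 4.6 and 4.14 and Corollaries 4.9 and 4.12 of [10]. We prove all of them, with probability bounds at least as strong.

Our argument uses the projection matrix $S$ only through its number of rows and one scalar $\rho$. This is the largest empirical norm of a function in the unit ball of $\mathcal H$ whose vector of values is annihilated by $S$. Table 1 compares the two proofs.

| Step | Tools in [10] | Tools here |
|---|---|---|
| Bias | Explicit coefficient vector and block operator norms | Pythagoras (Lemma 2.1) |
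| Upper bound on variance | Local Rademacher fixed points, eigenvalue perturbation, block inversion, separate cases for the two decay rates | One deterministic trace bound (Lemma 3.1) |
| Lower bound on variance | Block inversion, interlacing, eigenvalue perturbation | The bias bound and a Gram matrix estimate (Lemmas 3.2, 3.3) |
| Random $S$ | Extreme singular values, nets, Hanson–Wright inequality | Small-ball argument (Lemma 4.1) |
| Sharpness | Explicit signal for one choice of $S$ | $s$ equations in $s+1$ unknowns (Theorem 4.6) |

Table 1: The steps of the two proofs.

Most of the ingredients have precedents in estimation and approximation theory. The comparison of a kernel matrix with its Nyström approximation is used in [1, 4, 14]. Projection errors of the same kind as $\rho$ are central in [15, 9] and, recently, in [18]. Geometrically, $\rho$ is the radius of a section of an ellipsoid, as studied in [7]. Lemma 4.1(a) is a form of the deterministic bounds in [6, 7]. Lemma 4.1(b) applies Mendelson's small-ball method [13], along the lines of [17]. Truncating the Mercer expansion to study a kernel matrix appears in [3, 16]. Our contribution is to combine these ideas so that the main technical work of [10] becomes unnecessary.

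We work from the arXiv text [10]. Later versions appeared as [11, 12], and we claim no priority for the places where our statements go beyond [10]. The extensions in [10] to composite hypotheses and adaptive testing are not treated.

Section 2 describes the estimator and bounds its bias. Section 3 bounds the traces of its smoothing matrix. The main results are stated in Section 4 and proved in Section 5.

**Notation:** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm F}$ for the operator and Frobenius norms, and $\preceq$ for the semidefinite order. Put $\boldsymbol x=(x_1,\dots,x_n)$, $\boldsymbol y=(y_1,\dots,y_n)^\top$, $\boldsymbol f=(f(x_1),\dots,f(x_n))^\top$ and $\|f\|_n^2=|\boldsymbol f|^2/n$. For a fixed $R>0$, let $\mathcal B=\{f\in\mathcal H:\|f\|_{\mathcal H}\le R\}$. The positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $n$.

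Three textbook inequalities are used.

* *Bounded differences* [2, Chapter 6]. If changing one of $N$ independent arguments changes $F$ by at most $b$, then $P(F\ge EF+t)\le\exp\{-2t^2/(Nb^2)\}$ for $t>0$.
* *Berry–Esseen* [5, Section XVI.5]. If the $X_j$ are independent and centered with $\sum_jEX_j^2=1$, then $\sup_t|P(\sum_jX_j\le t)-\Phi(t)|\le C\sum_jE|X_j|^3$, where $\Phi$ is the standard normal distribution function.
* *Symmetrization and contraction* [2, Chapter 11]. Let $z_j$ be independent integrable random vectors, $\mathcal T$ a bounded set, and $\psi$ a 1-Lipschitz function with $\psi(0)=0$. With independent random signs $\xi_j$,
$$E\sup_{w\in\mathcal T}\sum_j\{E\psi(z_j^\top w)-\psi(z_j^\top w)\}\le2E\sup_{w\in\mathcal T}\sum_j\xi_jz_j^\top w. \tag{1.2}$$

## 2 Projected Kernel Ridge Regression

Let the kernel of $\mathcal H$ have the Mercer expansion $K(x,x')=\sum_{i\ge1}\mu_i\phi_i(x)\phi_i(x')$, where $\mu_1\ge\mu_2\ge\dots>0$. The $\phi_i$ are orthonormal in $L^2(P_X)$ and satisfy $\langle\phi_i,\phi_j\rangle_{\mathcal H}=\delta_{ij}/\mu_i$. The standing assumption of [10] is in force throughout.

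**Assumption A1.** *The constants $c_K=\sup_i\|\phi_i\|_{\sup}$ and $c_\mu=\sup_k(k\mu_k)^{-1}\sum_{i>k}\mu_i$ are finite.*

We always take $0<\lambda<\mu_1$, so that $s_\lambda=\#\{i:\mu_i>\lambda\}\ge1$. Note that $s_\lambda\to\infty$ as $\lambda\to0$. Since $(s_\lambda-j)\lambda\le\sum_{i>j}\mu_i\le c_\mu j\mu_j$,
$$\mu_j\ge\frac{\lambda}{c_\mu}\Big(\frac{s_\lambda}{j}-1\Big)\qquad\text{for all }j\ge1. \tag{2.1}$$

Define $A:\mathcal H\to\mathbb R^n$ by $Af=\boldsymbol f/\sqrt n$. Then $|Af|=\|f\|_n$, and the kernel matrix is
$$\boldsymbol K=[n^{-1}K(x_i,x_j)]_{i,j}=AA^*=\sum_{i\ge1}\mu_i(A\phi_i)(A\phi_i)^\top.$$
In particular, $A$ maps the unit ball of $\mathcal H$ onto $\{\boldsymbol K^{1/2}u:|u|\le1\}$.

Given $S\in\mathbb R^{s\times n}$, the projected estimator is
$$\widehat f_R=\operatorname*{argmin}_{g\in V}\big\{|n^{-1/2}\boldsymbol y-Ag|^2+\lambda\|g\|_{\mathcal H}^2\big\},\qquad V=\Big\{\sum_{i=1}^n(S^\top\beta)_iK(\cdot,x_i):\beta\in\mathbb R^s\Big\}. \tag{2.2}$$
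Here $V=\operatorname{range}(A^*S^\top)$, so $V^\perp=\ker(SA)$. Let $P_V$ be the orthogonal projection of $\mathcal H$ onto $V$. Problem (2.2) is ordinary ridge regression with design operator $AP_V$, and therefore
$$A\widehat f_R=n^{-1/2}\Delta\boldsymbol y,\qquad \Delta=L(L+\lambda I)^{-1},\qquad L=AP_VA^*.$$
Solving (2.2) for $\beta$ instead gives $\Delta=\boldsymbol KS^\top(S\boldsymbol K^2S^\top+\lambda S\boldsymbol KS^\top)^{-1}S\boldsymbol K$ whenever the inverse exists. This is the form used in [10].

We have $0\preceq L\preceq\boldsymbol K$ and $\ker L=\ker(P_VA^*)=\ker(SAA^*)$. Hence
$$0\preceq\Delta\preceq I,\qquad\Delta\preceq L/\lambda\preceq\boldsymbol K/\lambda,\qquad\ker\Delta=\ker(S\boldsymbol K). \tag{2.3}$$
For $S=I$ the smoothing matrix is $\Delta_0=\boldsymbol K(\boldsymbol K+\lambda I)^{-1}$.

The quality of $S$ is measured by
$$\rho=\sup\{\|f\|_n:\ \|f\|_{\mathcal H}\le1,\ S\boldsymbol f=0\},$$
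which does not depend on $\lambda$.

**Lemma 2.1.** *For every $f\in\mathcal H$, $\;|(I-\Delta)Af|^2\le\max\{\lambda,\rho^2\}\,\|f\|_{\mathcal H}^2$.*

*Proof.* For noiseless data $\boldsymbol y=\boldsymbol f$, the left side is at most the minimum value in (2.2). Since $f-P_Vf\in\ker(SA)$, the value at $g=P_Vf$ is at most $\rho^2\|f-P_Vf\|_{\mathcal H}^2+\lambda\|P_Vf\|_{\mathcal H}^2$. Apply Pythagoras' theorem. □

## 3 Traces of the Smoothing Matrix

The null mean and variance of $T_{n,\lambda}$ are traces of powers of $\Delta$. The upper bound on these traces involves no probability.

**Lemma 3.1.** *For every design and every $S$, $\;\operatorname{tr}\Delta\le C_0s_\lambda$, where $C_0=2(1+c_K^2c_\mu)$.*

*Proof.* Let $k=s_\lambda+1$, so that $\mu_k\le\lambda$. Let $\Pi$ be the orthogonal projection onto the span of $A\phi_1,\dots,A\phi_k$. Use $\Delta\preceq I$ on this span and $\Delta\preceq\boldsymbol K/\lambda$ on its orthogonal complement:
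$$\operatorname{tr}\Delta\le k+\frac1\lambda\sum_{i>k}\mu_i|(I-\Pi)A\phi_i|^2\le k+\frac{c_K^2c_\mu k\mu_k}{\lambda}\le C_0s_\lambda.\qquad\square$$

Let $\widehat\mu_1\ge\dots\ge\widehat\mu_n$ be the eigenvalues of $\boldsymbol K$, and let $\widehat s_\lambda$ count those above $\lambda$. The case $S=I$ gives
$$\widehat s_\lambda+\frac1\lambda\sum_{i>\widehat s_\lambda}\widehat\mu_i\le2\operatorname{tr}\Delta_0\le2C_0s_\lambda. \tag{3.1}$$
Thus the tail sum bound of [10, Lemma 3.1], proved there by local Rademacher complexities, holds for every design.

The randomness of the design enters only through the next lemma. Let $\mathcal E_k$ be the event that there is a subspace $W\subset\mathcal H$ of dimension $k+1$ with
$$\|f\|_n^2\ge\tfrac12\mu_{2k}\|f\|_{\mathcal H}^2\qquad\text{for all }f\in W. \tag{3.2}$$

**Lemma 3.2.** *If $1\le k\le n/(64c_K^2)$, then $P(\mathcal E_k)\ge1-\exp\{-n/(128c_K^4k)\}$.*

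*Proof.* Let $G$ be the Gram matrix of $A\phi_1,\dots,A\phi_{2k}$, and let $F=\|G-I\|_{\rm F}$. Each entry of $G-I$ is centered with variance at most $c_K^2/n$. So $EF\le2kc_K/\sqrt n\le\sqrt k/4$. Changing one $x_i$ changes $F$ by at most $4kc_K^2/n$. By bounded differences, $F<\sqrt k/2$ with the stated probability.

In that case fewer than $k$ eigenvalues of $G$ lie below $1/2$, so at least $k+1$ are at least $1/2$. For $\theta$ in the span of $k+1$ corresponding eigenvectors, the function $f=\sum_{i\le2k}\theta_i\phi_i$ satisfies
$$\|f\|_n^2=\theta^\top G\theta\ge\tfrac12|\theta|^2\ge\tfrac12\mu_{2k}\|f\|_{\mathcal H}^2.\qquad\square$$

A smoother with small bias must nearly reproduce the functions in $W$. This gives the lower bound on the traces.

**Lemma 3.3.** *On $\mathcal E_k$, if $\mu_{2k}\ge8\max\{\lambda,\rho^2\}$, then $\operatorname{tr}\Delta^4\ge k/16$.*

*Proof.* By Lemma 2.1 and (3.2), $|(I-\Delta)v|\le|v|/2$ for all $v$ in the $(k+1)$-dimensional space $AW$. Hence $|\Delta v|\ge|v|/2$ on that space. By the min-max principle, $\Delta$ has at least $k+1$ eigenvalues that are at least $1/2$. □

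## 4 Main Results

Given $(\boldsymbol x,S)$, the statistic $T_{n,\lambda}=|\Delta\boldsymbol y|^2/n$ has null mean and variance
$$\mu_{n,\lambda}=\operatorname{tr}(\Delta^2)/n,\qquad\sigma_{n,\lambda}^2=2\operatorname{tr}(\Delta^4)/n^2.$$
For $\alpha\in(0,1)$, the test is
$$\phi_{n,\lambda}=I\big(|T_{n,\lambda}-\mu_{n,\lambda}|\ge z_{1-\alpha/2}\,\sigma_{n,\lambda}\big),\qquad z_{1-\alpha/2}=\Phi^{-1}(1-\alpha/2).$$
We write $P_f(\cdot\,|\boldsymbol x,S)$ for the conditional law of the data under $f$.

### 4.1 Conditions on the Projection Matrix

Write $\boldsymbol K=U_1D_1U_1^\top+U_2D_2U_2^\top$ for the spectral decomposition, where $D_1$ holds the $\widehat s_\lambda$ eigenvalues above $\lambda$. Following [19, 10], call $S$ *$\boldsymbol K$-satisfiable* if, for a fixed constant $c_0$,
$$\|(SU_1)^\top SU_1-I\|_{\rm op}\le1/2,\qquad\|SU_2D_2^{1/2}\|_{\rm op}\le c_0\sqrt\lambda.$$
Below, $d$ is a sufficiently large constant. Either of two assumptions will suffice.

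**Assumption A2.** *$s\ge ds_\lambda$, and $S$ is $\boldsymbol K$-satisfiable with probability at least $1-e^{-c_1s}-e^{-c_2s_\lambda}$ for some $c_1,c_2\in(0,\infty]$.*

**Assumption A2′.** *$s\ge ds_\lambda$, and given $\boldsymbol x$ the rows $z_1,\dots,z_s$ of $\sqrt s\,S$ are independent. They satisfy $Ez_jz_j^\top=I$ and $E(z_j^\top w)^4\le\kappa$ for all unit vectors $w$, with a fixed $\kappa\ge1$.*

Assumption A2 is implied by the assumption of the same name in [10]. Suppose the rows of $S$ are the top $s$ eigenvectors of $\boldsymbol K$ and $d\ge2C_0$. Then $s\ge\widehat s_\lambda$ by (3.1), so A2 holds with $c_0=1$ and $c_1=c_2=\infty$.

Assumption A2′ covers the other example of [10], sub-Gaussian entries. Indeed, if the entries of $\sqrt s\,S$ are independent with mean zero, variance one and fourth moments at most $m_4$, we may take $\kappa=\max\{3,m_4\}$. For these matrices we bound $\rho$ directly, without verifying $\boldsymbol K$-satisfiability.

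**Lemma 4.1.** *We have*
$$P(\rho^2\le a\lambda)\ge1-p_n \tag{4.1}$$
*in each of the following cases:*

*(a) under A2, with $a=1+2c_0^2$ and $p_n=e^{-c_1s}+e^{-c_2s_\lambda}$;*

*(b) under A2′ with $d\ge512\kappa^2C_0$, with $a=1$ and $p_n=e^{-s/(32\kappa^2)}$.*

We keep this meaning of $a$ and $p_n$ from now on.

### 4.2 Null Distribution

**Theorem 4.2.** *Suppose that $\lambda\to0$ and that $\rho\to0$ in probability. Then, under $H_0$,*
$$\frac{T_{n,\lambda}-\mu_{n,\lambda}}{\sigma_{n,\lambda}}\xrightarrow{d}N(0,1).$$
*Moreover, on the event $\mathcal E_k\cap\{\mu_{2k}\ge8\max\{\lambda,\rho^2\}\}$,*
$$\sup_t\Big|P_0\Big(\frac{T_{n,\lambda}-\mu_{n,\lambda}}{\sigma_{n,\lambda}}\le t\,\Big|\,\boldsymbol x,S\Big)-\Phi(t)\Big|\le\frac C{\sqrt k}. \tag{4.2}$$

By (4.1), the condition on $\rho$ holds under A2 or A2′ whenever $\lambda\to0$. This gives [10, Theorem 4.2].

For the two examples above, it is enough that $s\to\infty$, however slowly. To see this, apply Lemma 4.1 with $\mu_{\lfloor s/d\rfloor}$ in place of $\lambda$, which does not change $\rho$. Some condition on $S$ is needed, since a matrix with identical rows gives $\operatorname{rank}\Delta\le1$.

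### 4.3 Power Analysis

Put $d_{n,\lambda}=\sqrt{\lambda+\sigma_{n,\lambda}}$. The next result is [10, Theorem 4.6], now valid for every $n$.

**Theorem 4.3.** *Suppose that $\lambda\ge1/n$ and that A2 or A2′ holds. For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$, depending only on $\varepsilon,\alpha,a,R$, such that with probability at least $1-p_n$,*
$$\inf_{f\in\mathcal B,\ \|f\|_n\ge C_\varepsilon d_{n,\lambda}}P_f(\phi_{n,\lambda}=1\,|\,\boldsymbol x,S)\ge1-\varepsilon.$$

The null mean and variance have the following orders.

**Lemma 4.4.** *Suppose that $1/n\le\lambda\to0$ and that A2 or A2′ holds. For large $n$, with probability at least $1-e^{-cn/s_\lambda}-p_n$,*
$$\mu_{n,\lambda}\asymp s_\lambda/n,\qquad\sigma_{n,\lambda}^2\asymp s_\lambda/n^2.$$
*The upper bounds hold for every design and every $S$.*

Now let $\lambda^*$ be any sequence that balances the two terms of $d_{n,\lambda}^2$:
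$$n\lambda^*\asymp\sqrt{s^*},\qquad s^*=s_{\lambda^*},\qquad d_n^*=\sqrt{\lambda^*}. \tag{4.3}$$
Since $\lambda^*s^*\le\sum_i\mu_i<\infty$, we have $\lambda^*\lesssim n^{-2/3}$. Consequently $s^*\to\infty$, $n\lambda^*\to\infty$ and $s^*\lesssim n^{2/3}$. The upper bound in Lemma 4.4 gives $d_{n,\lambda^*}\lesssim d_n^*$ surely. Theorems 4.2 and 4.3 therefore yield the following.

**Corollary 4.5.** *Take $\lambda=\lambda^*$, and suppose that A2 or A2′ holds, so that $s\ge ds^*$. Then $\phi_{n,\lambda}$ has asymptotic level $\alpha$. For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that, for large $n$ and with probability at least $1-p_n$,*
$$\inf_{f\in\mathcal B,\ \|f\|_n\ge C_\varepsilon d_n^*}P_f(\phi_{n,\lambda}=1\,|\,\boldsymbol x,S)\ge1-\varepsilon.$$

### 4.4 Examples

For a polynomial decay kernel (PDK), $\mu_i\asymp i^{-2m}$ with $m>1/2$, and $s_\lambda\asymp\lambda^{-1/(2m)}$. For an exponential decay kernel (EDK), $\mu_i\asymp\exp(-\gamma i^p)$ with $\gamma,p>0$, and $s_\lambda\asymp(\log(1/\lambda))^{1/p}$ as $\lambda\to0$. Any $\lambda^*$ of the order shown in Table 2 satisfies (4.3).

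| | $\lambda^*$ | $s^*$ | $d_n^*$ |
|---|---|---|---|
| PDK | $n^{-4m/(4m+1)}$ | $n^{2/(4m+1)}$ | $n^{-2m/(4m+1)}$ |
| EDK | $n^{-1}(\log n)^{1/(2p)}$ | $(\log n)^{1/p}$ | $n^{-1/2}(\log n)^{1/(4p)}$ |

Table 2: Smoothing parameter, critical projection dimension and separation rate.

Corollary 4.5 thus contains [10, Corollaries 4.9 and 4.12], without the restrictions $m>3/2$ and $p\ge1$.

The probability bounds in [10] contain a term $e^{-cn\delta_n}$, where $\delta_n=n^{-2/(2m-1)}$ for PDK and $\delta_n=(\log n)^{-2/p}$ for EDK. In both cases $s_\lambda=o(1/\delta_n)$ for $\lambda\ge1/n$. So Lemma 4.4 contains [10, Lemmas 4.7 and 4.10], and the term $2e^{-cn/s}$ in the next theorem is eventually smaller than its counterpart in [10].

### 4.5 Sharpness of $s^*$

**Theorem 4.6.** *Suppose that $1\le s=o(s^*)$. There is a nonrandom sequence $\beta_n\to\infty$ such that the following hold for large $n$.*

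*(a) With probability at least $1-e^{-cn/s}$ over the design, for every $S\in\mathbb R^{s\times n}$ there is an $f\in\mathcal B$ with $\|f\|_n\ge\beta_nd_n^*$ and $S\boldsymbol K\boldsymbol f=0$. For this $f$ and every $\lambda$,*
$$P_f(\phi_{n,\lambda}=1\,|\,\boldsymbol x,S)=P_0(\phi_{n,\lambda}=1\,|\,\boldsymbol x,S).$$

*(b) If also $\lambda\to0$ and A2 or A2′ holds, then with probability at least $1-2e^{-cn/s}-p_n$,*
$$\inf_{f\in\mathcal B,\ \|f\|_n\ge\beta_nd_n^*}P_f(\phi_{n,\lambda}=1\,|\,\boldsymbol x,S)\le\alpha+o(1),$$
*where the $o(1)$ term is nonrandom.*

Taking the top eigenvectors as the rows of $S$ in (b) gives [10, Theorem 4.14]. The condition $\lambda\to0$ is implicit there, since its proof invokes the null limit. Part (a) shows that no other choice of $S$ or $\lambda$ helps.

**Remark 4.7.** For PDK, the minimax optimality of $d_n^*$ is quoted in [10] from Ingster [8]. His argument also applies directly in the present setting, under A1 alone.

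Let $k=\lfloor s^*/2\rfloor$. On $\mathcal E_k$, choose $e_1,\dots,e_{k+1}\in W$ with the $Ae_j$ orthonormal. Let $f=\theta\sum_j\xi_je_j$, with random signs $\xi_j$ and $(k+1)\theta^2=\eta^2\lambda^*$. Then $\|f\|_n=\eta d_n^*$. Since $\mu_{2k}>\lambda^*$, (3.2) shows that $f\in\mathcal B$ when $2\eta^2\le R^2$. Given $\boldsymbol x$, the likelihood ratio of this mixture has null second moment
$$\cosh^{k+1}(n\theta^2)\le\exp\{(k+1)n^2\theta^4/2\}\le e^{C\eta^4},$$
by (4.3). By Cauchy–Schwarz, the average power of any test exceeds its size by at most $(e^{C\eta^4}-1)^{1/2}$, which tends to zero with $\eta$.

## 5 Proofs of Main Results

### 5.1 Proof of Lemma 4.1

(a) Suppose that $S$ is $\boldsymbol K$-satisfiable, $\|f\|_{\mathcal H}\le1$ and $SAf=0$. Write $Af=U_1w+U_2D_2^{1/2}u$ with $|u|\le1$. Then
$$\tfrac12|w|^2\le|SU_1w|^2=|SU_2D_2^{1/2}u|^2\le c_0^2\lambda.$$
Hence $\|f\|_n^2=|w|^2+|D_2^{1/2}u|^2\le(2c_0^2+1)\lambda$.

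(b) Condition on $\boldsymbol x$, and let
$$\mathcal T=\{\boldsymbol K^{1/2}u:\ |\boldsymbol K^{1/2}u|=1,\ \lambda|u|^2\le1\}.$$
If $\rho^2>\lambda$, then $Sw=0$ for some $w\in\mathcal T$. In particular, we may assume that $\mathcal T$ is nonempty.

Let $\psi(t)=\min\{|t|,1\}$. Considering the cases $t^2\le2\kappa$ and $t^2>2\kappa$ shows that $t^2\le2\kappa\psi(t)+t^4/(2\kappa)$. Taking expectations gives $E\psi(z_j^\top w)\ge1/(4\kappa)$ for every unit vector $w$. Therefore $\rho^2>\lambda$ implies
$$F:=\sup_{w\in\mathcal T}\frac1s\sum_{j=1}^s\{E\psi(z_j^\top w)-\psi(z_j^\top w)\}\ge\frac1{4\kappa}.$$

Put $h=s^{-1}\sum_j\xi_jz_j$, so that $Ehh^\top=I/s$. For $w=\boldsymbol K^{1/2}u\in\mathcal T$, Cauchy–Schwarz gives
$$(h^\top w)^2\le(h^\top\Delta_0h)\cdot u^\top(\boldsymbol K+\lambda I)u\le2h^\top\Delta_0h.$$
By (1.2) and Lemma 3.1,
$$EF\le2\sqrt{2\operatorname{tr}(\Delta_0)/s}\le2\sqrt{2C_0/d}\le\frac1{8\kappa}.$$
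Changing one row changes $F$ by at most $1/s$. Bounded differences now gives $P(F\ge1/(4\kappa))\le e^{-s/(32\kappa^2)}$. □

### 5.2 Proof of Theorem 4.2

Let $\nu_j\in[0,1]$ be the eigenvalues of $\Delta^2$. Under $H_0$ and given $(\boldsymbol x,S)$, the standardized statistic has the law of
$$\frac{\sum_j\nu_j(g_j^2-1)}{(2\sum_j\nu_j^2)^{1/2}},$$
with independent standard normal $g_j$. By Berry–Esseen, the left side of (4.2) is at most
$$\frac{C\sum_j\nu_j^3}{(\sum_j\nu_j^2)^{3/2}}\le\frac{C}{\sqrt{\operatorname{tr}\Delta^4}}.$$
Lemma 3.3 now proves (4.2). For each fixed $k$, the event in the theorem has probability tending to one, by Lemma 3.2 and the hypotheses. Take expectations over $(\boldsymbol x,S)$, and let $n\to\infty$ and then $k\to\infty$. □

### 5.3 Proof of Theorem 4.3

Fix $(\boldsymbol x,S)$ with $\rho^2\le a\lambda$. Set
$$M=\max\{2z_{1-\alpha/2},\,20/\varepsilon\},\qquad C_\varepsilon=R\sqrt a+\sqrt M,\qquad b=|\Delta\boldsymbol f|^2,\qquad v=n\sigma_{n,\lambda}.$$
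If $f\in\mathcal B$ and $\|f\|_n\ge C_\varepsilon d_{n,\lambda}$, then Lemma 2.1 gives
$$|\Delta Af|\ge\|f\|_n-R\sqrt{a\lambda}\ge\sqrt M\,d_{n,\lambda}.$$
Hence $b\ge M(n\lambda+v)\ge M(1+v)$.

The variable
$$Q=n(T_{n,\lambda}-\mu_{n,\lambda})=b+2\boldsymbol f^\top\Delta^2\epsilon+(\epsilon^\top\Delta^2\epsilon-\operatorname{tr}\Delta^2)$$
has mean $b$ and variance $4|\Delta^2\boldsymbol f|^2+v^2\le4b+v^2$. Acceptance requires $Q<z_{1-\alpha/2}v\le b/2$. By Chebyshev's inequality, its probability is at most
$$\frac{4(4b+v^2)}{b^2}\le\frac{16}M+\frac4{M^2}\le\varepsilon.$$
Lemma 4.1 completes the proof. □

### 5.4 Proof of Lemma 4.4

The upper bounds follow from $\operatorname{tr}\Delta^4\le\operatorname{tr}\Delta^2\le\operatorname{tr}\Delta\le C_0s_\lambda$.

For the lower bounds, take $k=\lfloor s_\lambda/(2+16ac_\mu)\rfloor$. For large $n$ we have $k\asymp s_\lambda$, and $\mu_{2k}\ge8a\lambda$ by (2.1). Also
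$$s_\lambda/n\le\lambda s_\lambda\le\sum_i\min\{\mu_i,\lambda\}\to0,$$
so Lemma 3.2 applies. On $\mathcal E_k\cap\{\rho^2\le a\lambda\}$, Lemma 3.3 gives $\operatorname{tr}\Delta^2\ge\operatorname{tr}\Delta^4\ge k/16$. □

### 5.5 Proof of Theorem 4.6

(a) Since $s=o(n)$, Lemma 3.2 applies with $k=s$. On $\mathcal E_s$, the condition $S\boldsymbol K\boldsymbol f=0$ imposes $s$ linear equations on the $(s+1)$-dimensional space $W$. It therefore has a solution with $\|f\|_{\mathcal H}=R$. By (3.2) and (2.1),
$$\|f\|_n^2\ge\frac{R^2\mu_{2s}}2\ge\beta_n^2\lambda^*,\qquad\beta_n^2:=\frac{R^2}{2c_\mu}\Big(\frac{s^*}{2s}-1\Big)\to\infty.$$
By (2.3), $\Delta\boldsymbol f=0$ for every $\lambda$. Hence $T_{n,\lambda}=|\Delta\epsilon|^2/n$ under $f$, exactly as under $H_0$.

(b) Let $k_n$ be the largest $k\le s$ with $\mu_{2k}\ge8a\lambda$. Then $k_n\to\infty$, because $\lambda\to0$ and $s\ge ds_\lambda\to\infty$. On $\mathcal E_s\cap\mathcal E_{k_n}\cap\{\rho^2\le a\lambda\}$, part (a) and (4.2) bound the infimum by $\alpha+C/\sqrt{k_n}$. Lemmas 3.2 and 4.1 give the stated probability. □
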